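\documentclass[envcountsame, envcountsect]{llncs}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Classifying Families of Pairing-Friendly Elliptic Curves of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Freeman constructed a family of elliptic curves of prime order with embedding degree $10$, and asked for similar families with other embedding degrees $k$ such that $\varphi(k)\geq 4$. We turn his existence theorem into a classification. Over all such $k$, his family is the only one whose CM polynomial is square-free. This settles the quadratic case of his problem. If square factors are allowed, his family and that of Barreto and Naehrig are the only ones of degree $4$. We also remove the Pell equation hypothesis from his theorem for prime discriminants. Finally, by letting the parameters depend on both coordinates of a conic, we obtain a family with embedding degree $8$ and constant cofactor $4$, so that $\rho=1$.
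\end{abstract}

\section{Introduction}
\label{s:intro}

Pairing-based cryptography needs elliptic curves $E/\F_q$ for which $\#E(\F_q)$ has a large prime factor $r$ and the order $k$ of $q$ modulo $r$ is small. The integer $k$ is the {\it embedding degree}. The ratio $\rho=\log q/\log r$ measures how economical the curve is, and the best case is that of prime order.

Three constructions of ordinary curves of prime order are known. Miyaji, Nakabayashi, and Takano \cite{mnt} found all such curves with $k=3$, $4$, or $6$. Barreto and Naehrig \cite{bn} found a family with $k=12$, and Freeman \cite{free} found one with $k=10$. In each case the trace $t$, the order $n$, and the field size $q$ are polynomials in one variable. The curves can be built by the Complex Multiplication (CM) method because the {\it CM polynomial} $f=4q-t^2$ is either quadratic or has a square factor. Freeman \cite[Problem 6.1]{free} asked for further examples of either kind with $\varphi(k)\geq4$. He gave evidence, but no proof, that they are rare.

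Much later work has gone into lowering $\rho$; see \cite{fst} for a survey. Dry{\l}o \cite{dry} and Fotiadis and Konstantinou \cite{fk} developed methods of searching for families like Freeman's, but no further family of prime order has appeared. On the negative side, Okano \cite{ok1}, \cite{ok2} and Sha \cite{sha} excluded $\rho=1$ for various classes of {\it complete} families, those in which $f$ is a constant times a square. Their results do not apply to families of Freeman's type. Galbraith, McKee, and Valen\c ca \cite{gmv} determined the quadratic $t$ for which $\Phi_k(t-1)$ factors when $\varphi(k)=4$. For $k=5$ and $10$ there are infinitely many, and Freeman found his family by experimenting with them.

Our main result, Theorem \ref{t:main}, gives two converses to Freeman's theorem. In Section \ref{s:method} we state it and prove a lower bound for $\deg f$ that holds for every embedding degree. In Section \ref{s:k=10} we deduce that Freeman's family is the only one with $\varphi(k)\geq4$ and $f$ square-free. No bound on $k$ or on the degrees is assumed. We also show that his Pell equation is solvable for every admissible prime discriminant. In Section \ref{s:quartic} we allow square factors and show that the two known families are the only ones with $\deg n=4$. In particular, there is none with $k=5$ or $8$.

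In Section \ref{s:conics} we let the parameters depend on both coordinates of a conic. This gives a family with $k=8$ and $\#E(\F_q)=4r$, and hence $\rho=1$. The smallest published value we know for $k=8$ is $\rho=5/4$ \cite{bw}, \cite{fst}. The same argument shows that, with one exception, every curve of prime order with $k=12$ and discriminant $3$ is a Barreto-Naehrig curve. Section \ref{s:conclusion} describes the part of Freeman's problem that remains open.

\section{A Framework for Classifying Families}
\label{s:method}

We work with the notion of family in \cite[Definition 2.5]{free}. As usual, $\Phi_k$ is the $k$th cyclotomic polynomial, and we assume $k\geq3$.

\begin{definition}
\label{d:family}
A triple $(t,n,q)$ of polynomials in $\Z[x]$ is a {\it family with embedding degree $k$ and discriminant $D$}, where $D$ is a positive square-free integer, if:
\begin{enumerate}
\item $n=q+1-t$.
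\item $n$ and $q$ are nonconstant and irreducible in $\Z[x]$.
\item $n$ divides $\Phi_k(t-1)$.
\item $Dy^2=f(x)$ has infinitely many integer solutions, where $f=4q-t^2$.
\end{enumerate}
Two triples are {\it equivalent} if they differ by a substitution $x\mapsto ax+b$ with $a\in\Q^*$ and $b\in\Q$.
\end{definition}

Condition (2) includes the requirement that $n$ be primitive, which is necessary if $n$ is to take more than one prime value. Freeman's family, with $k=10$, is
\begin{equation}
\label{eq:F}
t=10x^2+5x+3,\qquad n=25x^4+25x^3+15x^2+5x+1,
\end{equation}
for which $f=15x^2+10x+3$. The Barreto-Naehrig family, with $k=12$, is
\begin{equation}
\label{eq:BN}
t=6x^2+1,\qquad n=36x^4+36x^3+18x^2+6x+1,
\end{equation}
for which $f=3(6x^2+4x+1)^2$.

\begin{theorem}
\label{t:main}
Let $(t,n,q)$ be a family with embedding degree $k$, where $\varphi(k)\geq4$.
\begin{enumerate}
\item If $f$ is square-free, then $k=10$ and the family is equivalent to (\ref{eq:F}).
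\item If $\deg n=4$, then the family is equivalent to (\ref{eq:F}) or to (\ref{eq:BN}).
\end{enumerate}
\end{theorem}

Throughout, we write $s=t-2$ and $P(z)=\Phi_k(z+1)$. Thus
\begin{equation}
4n=s^2+f\qquad\mbox{and}\qquad n\mid P(s).
\end{equation}
If $\theta$ is a root of $n$, then $\zeta=s(\theta)+1$ is a primitive $k$th root of unity in $\Q(\theta)$. Hence $s$ is nonconstant and $\varphi(k)$ divides $\deg n$ \cite[Lemma 5.1]{free}.

In a family $f$ is nonzero, since $q$ is irreducible. By condition (4) it is then positive at infinitely many integers. It follows that $\deg n\geq2\deg s$, and that if equality holds then
\begin{equation}
\label{eq:kappa}
\kappa:=\lim_{x\to\infty}\frac{n(x)}{s(x)^2}\geq\frac14.
\end{equation}
Finally, if $f$ is square-free then Siegel's theorem gives $\deg f\leq2$ \cite[Proposition 2.10]{free}.

Freeman's method is to make the leading terms of $4n$ and $s^2$ cancel. The next result shows that only about half of the terms can ever do so.

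\begin{theorem}
\label{t:degree}
Let $s,n\in\Q[x]$, where $n$ is a nonconstant divisor of $P(s)$, and put $f=4n-s^2$. Then $\deg f\geq\frac12\deg n$. If equality holds, then $d=\deg f$ is also the degree of $s$, and the leading coefficients $f_d$ and $s_d$ satisfy
\begin{equation}
\label{eq:trace}
\sum_{n(\theta)=0}s(\theta)=-d\,\frac{f_d}{s_d},
\end{equation}
where roots are counted with multiplicity.
\end{theorem}

\begin{proof}
Suppose that $\deg f\leq\frac12\deg n$. Then $\deg n=2d$ with $d=\deg s$. Let $f_d$ be the coefficient of $x^d$ in $f$, which may for now be zero. The left side of (\ref{eq:trace}) is the sum of the finite residues of
$$
s\,\frac{n'}{n}=2s'+\frac{sf'-2s'f}{s^2+f}.
$$
This sum is the coefficient of $1/x$ in the expansion at infinity. The numerator on the right has degree at most $2d-1$, and its coefficient of $x^{2d-1}$ is $-ds_df_d$. This proves (\ref{eq:trace}).

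Each $s(\theta)$ has the form $\zeta-1$ with $\zeta\neq1$ a root of unity, so it has negative real part. The sum is therefore nonzero, and $f_d\neq0$.
\qed
\end{proof}

\begin{corollary}
\label{c:square}
If a family with embedding degree $k$ has $f=g^2h$ with $\deg h\leq2$, then $\deg g\geq\varphi(k)/4-1$.
\end{corollary}

When $\varphi(k)=4$ we write $P(z)=z^4+c_3z^3+c_2z^2+c_1z+c_0$, and we put $\lambda=c_2-c_3^2/4$ and $\nu=c_1-\lambda c_3/2$. These constants are as follows.
$$
\begin{array}{|c|cccc|cc|}
\hline
\ k\ &\ c_3\ &\ c_2\ &\ c_1\ &\ c_0\ &\lambda&\nu\\
\hline
5&5&10&10&5&\ 15/4\ &5/8\\
8&4&6&4&2&2&0\\
10&3&4&2&1&7/4&\ -5/8\ \\
12&4&5&2&1&1&0\\
\hline
\end{array}
$$

\section{The Family with Embedding Degree $10$}
\label{s:k=10}

We now find all solutions of the quadratic case of \cite[Problem 6.1]{free}. We allow rational coefficients and any scaling of $n$, so the result also covers curves whose order is a constant times a prime.

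\begin{theorem}
\label{t:quadratic}
Let $\varphi(k)\geq4$, let $t\in\Q[x]$, and let $n\in\Q[x]$ be an irreducible factor of $\Phi_k(t-1)$. Suppose that $f=4n-(t-2)^2$ has degree at most $2$. Then up to equivalence one of the following holds:
\begin{enumerate}
\item $k=10$, $t=10x^2+5x+3$, and $f=15x^2+10x+3$.
\item $k=5$, $t=-10x^2-5x-1$, and $f=-25x^2-10x-5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{t:degree} gives $\deg n\leq4$. Hence $\deg n=\varphi(k)=4$ and $\deg s=\deg f=2$. The numbers $s(\theta)$ are the four roots of $P$, so (\ref{eq:trace}) reads $c_3=2f_2/s_2$. The polynomial $X=f-c_3s/2$ therefore has degree at most $1$.

Since $f\equiv-s^2\pmod n$, we have
$$
0\equiv P(s)\equiv X^2-\lambda f+c_1s+c_0=X^2-\lambda X+\nu s+c_0\pmod n.
$$
The right side has degree at most $2$, so
\begin{equation}
\label{eq:X}
X^2-\lambda X+\nu s+c_0=0.
\end{equation}
For $k=8$ and $12$ this says that $X^2-2X+2=0$ or $X^2-X+1=0$, which is impossible in $\Q[x]$. For $k=5$ and $10$ we have $\nu\neq0$, so $X$ has degree exactly $1$. We change variables so that $X=(5x+3)/2$ if $k=10$, and $X=(5x+5)/2$ if $k=5$. Then (\ref{eq:X}) determines $s$, and $f=X+c_3s/2$. These are the polynomials in the statement.
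\qed
\end{proof}

In the second case $f$ is negative on the whole real line, so it gives no family. This proves part (1) of Theorem \ref{t:main}.

Freeman's theorem \cite[Theorem 3.1]{free} states that (\ref{eq:F}) is a family with discriminant $D$, for $D$ square-free and prime to $15$, provided that $u^2-15Dv^2=-20$ has a solution with $u\equiv5\pmod{15}$. Prime values of $q$ can occur only if $D\equiv43$ or $67\pmod{120}$ \cite[Lemma 3.2]{free}. For prime $D$, a classical descent of Legendre shows that the proviso is then automatic.

\begin{proposition}
\label{p:pell}
For every prime $D\equiv43$ or $67\pmod{120}$, the polynomials (\ref{eq:F}) form a family with discriminant $D$.
\end{proposition}

\begin{proof}
Let $(X,Y)$ be the least solution in positive integers of $X^2-15DY^2=4$. If $X$ is odd, then $X+2$ and $X-2$ are coprime. If $X$ is even, then $X\equiv2\pmod4$ because $15D\equiv1\pmod4$, and $(X\pm2)/4$ are coprime integers. In both cases $X+2=aV^2$ and $X-2=bW^2$, with $a,b,V,W$ positive integers and $ab=15D$. Thus
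$$
aV^2-bW^2=4,
$$
and $a\neq1$ by the minimality of $X$.

Since $D\equiv1\pmod3$, reduction modulo $3$ leaves only $a\in\{3,D,3D\}$. Then $5\mid b$, so $a$ is a square modulo $5$. Neither $3$ nor $D$ is one, so $a=3D$ and $b=5$. As $3\nmid W$, we may choose the sign in $u=\pm5W$ so that $u\equiv5\pmod{15}$. Then $u^2-15DV^2=-20$, and Freeman's theorem applies.
\qed
\end{proof}

\section{Families of Degree $4$}
\label{s:quartic}

In this section we prove part (2) of Theorem \ref{t:main}. Let $(t,n,q)$ be a family with $\deg n=\varphi(k)=4$, so that $\deg s\leq2$ and $\deg f\leq4$. By part (1) we may assume that $f$ has a repeated root $x_0$, and we must show that the family is equivalent to (\ref{eq:BN}). We fix a root $\theta$ of $n$ and put $\zeta=s(\theta)+1$ and $L=\Q(\theta)=\Q(\zeta)$.

At $x_0$ we have $4n=s^2$ and $4n'=2ss'$. The polynomials $n$ and $s$ have no common root, since $P(0)\neq0$. Hence $s(x_0)\neq0$ and
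\begin{equation}
\label{eq:crit}
\frac{n'(x_0)}{n(x_0)}=\frac{2s'(x_0)}{s(x_0)}.
\end{equation}

\begin{lemma}
The polynomial $s$ is quadratic.
\end{lemma}

\begin{proof}
If $s$ is linear, then $n$ is a constant multiple of $P(s)$. By (\ref{eq:crit}), $s(x_0)$ is then a root of
$$
zP'(z)-2P(z)=2z^4+c_3z^3-c_1z-2c_0.
$$
After removing its content, this polynomial is Eisenstein at $5$ for $k=5$, Eisenstein at $2$ for $k=8$, irreducible modulo $3$ for $k=10$, and irreducible modulo $2$ for $k=12$. But a repeated root of $f$ has degree at most $2$ over $\Q$.
\qed
\end{proof}

\subsection{Embedding Degrees $8$ and $12$}

For these $k$ the possible traces were found in \cite{gmv}. We include a short derivation.

\begin{proposition}
If $k=8$ or $12$, then $k=12$ and the family is equivalent to (\ref{eq:BN}).
\end{proposition}

\begin{proof}
After a rational change of variable we have $t-1=cx^2+b$, with $c$ a square-free integer and $b\in\Q$. Then $\zeta-b=c\theta^2$, and taking norms shows that $\Phi_k(b)$ is a rational square. The equations $y^2=b^4+1$ and $y^2=b^4-b^2+1$ have rational solutions only for $b=0$ and for $b\in\{0,\pm1\}$, respectively \cite[Chapter 4]{mor}.

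If $k=8$, we obtain $\Q(\sqrt\zeta)=L(\sqrt c)$. This is impossible, because the Galois group of the $16$th cyclotomic field has an element of order $4$. If $k=12$ and $b=\pm1$, taking the norm to $\Q(\sqrt3)$ shows that $2\pm\sqrt3=(1\pm\sqrt3)^2/2$ is a square in that field, which is false. So $k=12$ and $b=0$.

We have $\Phi_{12}(\pm mx^2)=n_m(x)n_m(-x)$ for $m=2,6$, where
$$
n_2=4x^4+4x^3+2x^2+2x+1,\qquad n_6=36x^4+36x^3+18x^2+6x+1.
$$
In particular $2\zeta$ is a square in $L$. The square-free integers that are squares in $L$ are $\pm1$ and $\pm3$, so $c\in\{\pm2,\pm6\}$. Replacing $x$ by $-x$ if necessary, we have $n=\kappa n_m$ with $m=|c|$ and $\kappa$ as in (\ref{eq:kappa}).

We claim that $\kappa=1$. When the original variable $X$ is an integer, so is $cx^2$, and hence so is $x$. Thus $x=a_1X+a_0$ with $a_0,a_1\in\Z$. Since $n$ is primitive as a polynomial in $X$, the number $1/\kappa$ is the content of $n_m(a_1X+a_0)$. This content divides $\Phi_{12}(ca_0^2)$, which is prime to $6$. It is at most $4$ by (\ref{eq:kappa}), so it is $1$.

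Now put $S=mx+1/x$. For $c=2,-2,-6,6$, the function $f/x^2$ equals
$$
3S^2+8S,\qquad 3S^2+8S-8,\qquad 3(S^2+8S+8),\qquad 3(S+4)^2,
$$
respectively. The polynomial $f$ can have a repeated root only if this quadratic in $S$ has a double root or vanishes at a critical value $S=\pm2\sqrt m$. That happens only for $c=6$, which gives (\ref{eq:BN}).
\qed
\end{proof}

\subsection{Embedding Degrees $5$ and $10$}

Now let $k=5$ or $10$. There are infinitely many possible traces, so we cannot list them. Instead we attach an invariant $w$ to the repeated root. We show that $w$ is an integer, bound it over the reals, and exclude the remaining values by congruences.

The root $x_0$ is rational. Indeed, otherwise $f=cg^2$ with $g\in\Q[x]$ and $c>0$ rational. Then $-c=(s(\theta)/g(\theta))^2$, whereas $L$ has no imaginary quadratic subfield. We may therefore write
$$
s=\sigma_0+\sigma_1(x-x_0)+\sigma_2(x-x_0)^2
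$$
with $\sigma_i\in\Q$ and $\sigma_0\sigma_2\neq0$. We define
$$
w=\frac{2}{\sigma_0},\qquad \psi=\frac1{\theta-x_0},\qquad \delta=\zeta-1-\sigma_0.
$$
Let $\Tr$ be the trace from $L$ to $\Q$, and let $\psi_1,\dots,\psi_4$ be the conjugates of $\psi$. From $s(\theta)=\zeta-1$, from (\ref{eq:crit}), and from $n(x_0)=\sigma_0^2/4$ we obtain
\begin{gather}
\label{eq:psi}
\delta\psi^2=\sigma_1\psi+\sigma_2,\qquad \Tr\psi=-w\sigma_1,\\
\label{eq:prod}
n(x)=w^{-2}\prod_{j=1}^4\bigl(1-(x-x_0)\psi_j\bigr).
\end{gather}

\begin{lemma}
\label{l:integer}
The number $w$ is an integer.
\end{lemma}

\begin{proof}
Suppose that $|w|\geq p$ for some prime $p$, where $|\cdot|$ is the absolute value of $\overline\Q_p$ with $|p|=1/p$. Then $|\sigma_0|\leq1/p$. All conjugates of $\delta$ therefore have absolute value $e=|\zeta-1|$, which is $5^{-1/4}$ if $k=p=5$ and $1$ otherwise. In particular $e|w|>1$.

Let $M=\max|\psi_j|>0$. The trace relation gives $M\geq|w\sigma_1|$, so $|\sigma_1|<eM$. The quadratic relation in (\ref{eq:psi}) then gives $|\sigma_2|=eM^2$.

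Since $n$ is primitive, there is an $x\in\overline\Q_p$ with $|x|\leq1$ and $|n(x)|=1$. Put $z=x-x_0$. As $s\in\Z[x]$, we have $|\sigma_1z+\sigma_2z^2|\leq1$. If $M|z|>e^{-1/2}$, then $|\sigma_2z^2|$ exceeds both $1$ and $|\sigma_1z|$, which is impossible. So $M|z|\leq e^{-1/2}$. Now (\ref{eq:prod}) gives $|n(x)|\leq(e|w|)^{-2}<1$, a contradiction.
\qed
\end{proof}

\begin{lemma}
\label{l:bound}
Either $|w|\leq3$, or $k=10$ and $w=4$.
\end{lemma}

\begin{proof}
Let $x\mapsto\tilde x$ be the reflection that preserves $s$, and write $\tilde n=n(\tilde x)$ and $\tilde f=f(\tilde x)$. Both $n$ and $\tilde n$ are irreducible factors of $P(s)$, with the same leading coefficient. They are distinct, since otherwise $n$ would be a quadratic polynomial in $s$ and $\zeta$ would have degree at most $2$. Hence
\begin{equation}
\label{eq:norm}
n\tilde n=\kappa^2P(s),\qquad n+\tilde n=2\kappa\bigl(s^2-\ell(s)\bigr)
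\end{equation}
for a polynomial $\ell$ of degree at most $1$.

We first claim that
\begin{equation}
\label{eq:line}
\ell(z)\leq z^2+\sqrt{P(z)}\qquad\mbox{for all real $z$.}
\end{equation}
Put $Q(z)=(z^2-\ell(z))^2-P(z)$, so that $4\kappa^2Q(s)=(n-\tilde n)^2$. Now $n-\tilde n$ is $x-\tilde x$ times a polynomial in $s$, and $(x-\tilde x)^2$ is linear in $s$. So $Q$ changes sign at most once. If (\ref{eq:line}) failed at some point, then $Q$ would be positive there, and $z^2-\ell(z)$ would have a zero on each side of that point. At those zeros $Q=-P<0$, which gives two changes of sign. This proves the claim.

Next we compute $\ell$. Put $\varepsilon=1-1/(4\kappa)$, so that $0\leq\varepsilon<1$ by (\ref{eq:kappa}). From (\ref{eq:norm}),
$$
\frac{f\tilde f}{16\kappa^2s^2}=\varepsilon^2s^2+c_3s+c_2+\frac{c_1}s+\frac{c_0}{s^2}+2(1-\varepsilon)\ell(s).
$$
Since $(x-x_0)(\tilde x-x_0)=(\sigma_0-s)/\sigma_2$, this function of $s$ vanishes to order at least $2$ at $\sigma_0=2/w$. Solving for $\ell$ and using $c_1=2c_0$, we find
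\begin{equation*}
\begin{split}
8(1-\varepsilon)\ell(z)={}&c_0\bigl((w^3+2w^2)z-3w^2-8w\bigr)\\
&-4c_3z-4c_2-16\varepsilon^2\,\frac{wz-1}{w^2}.
\end{split}
\end{equation*}

Suppose that $|w|\geq4$, and take $z=\pm2$ with the sign of $w$. Then $16\varepsilon^2(wz-1)/w^2\leq8\varepsilon$, so (\ref{eq:line}) implies
$$
c_0\bigl((w^3+2w^2)z-3w^2-8w\bigr)\leq4c_3z+4c_2+32+8\sqrt{P(z)}.
$$
If $w\leq-4$, the left side is at least $48c_0$, while the right side is less than $42$ for both values of $k$. If $w\geq4$, the left side is $c_0(2w^3+w^2-8w)$. This is $112c_0$ for $w=4$ and at least $235c_0$ for $w\geq5$. The right side is $200$ for $k=5$ and less than $135$ for $k=10$. Only $k=10$, $w=4$ survives.
\qed
\end{proof}

\begin{proposition}
No family with $k=5$ or $10$ and $\deg n=4$ has a CM polynomial with a repeated root.
\end{proposition}

\begin{proof}
We exclude the values of $w$ left by Lemmas \ref{l:integer} and \ref{l:bound}. If $w=-1$, then $t(x_0)=0$ and so $q(x_0)=0$. This contradicts the irreducibility of the quartic $q$.

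For the other values, write $\zeta=\pm\xi$ with $\xi$ a primitive fifth root of unity, the sign being $+$ for $k=5$ and $-$ for $k=10$. Put $u=1+2/w$, so that $\delta=\zeta-u$, and let $R=2\delta\psi-\sigma_1$. By (\ref{eq:psi}) we have $R^2=\sigma_1^2+4\sigma_2\delta\neq0$. Thus
\begin{gather}
\label{eq:AB}
R^2=A+B\xi,\qquad B=\pm4\sigma_2,\qquad \sigma_1^2=A\pm Bu,\\
\label{eq:R}
\Tr\frac{\sigma_1+R}{\delta}=-2w\sigma_1,
\end{gather}
where $A,B\in\Q$ and the signs are those of $\zeta=\pm\xi$.

These relations and (\ref{eq:psi}) are preserved when $(\psi,\sigma_1,\sigma_2)$ is replaced by $(c\psi,c\sigma_1,c^2\sigma_2)$ with $c\in\Q^*$. In each case below we work at one prime $p\in\{2,3\}$. This prime is inert in $L$, so we may scale $R$ to be a unit at $p$. Then $A$ and $B$ are $p$-integral.

\smallskip
{\it Case 1: $w=\pm3$.} Take $p=3$. Here $u$ has valuation $-1$. Since $\sigma_1^2$ cannot have valuation $-1$, (\ref{eq:AB}) shows that $3\mid\sigma_2$ and that $\sigma_1$ is $3$-integral.

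Let $s_*\in\Z$ be the value of $s$ at some integer. The polynomial $s-s_*$ has a rational root, so its discriminant $\sigma_1^2+4\sigma_2(s_*-\sigma_0)$ equals $R_*^2$ for some $R_*\in\Q$. This remains true after scaling. Then $R^2=R_*^2+4\sigma_2(\zeta-1-s_*)$, so $R_*$ is a unit and $R\equiv\pm R_*\pmod3$. Hence $\Tr R\equiv\pm4R_*\not\equiv0$.

On the other hand, $w\delta\equiv1\pmod3$. Dividing (\ref{eq:R}) by $w$ gives $4\sigma_1+\Tr R\equiv-2\sigma_1$, and so $\Tr R\equiv0\pmod3$. This is a contradiction.

\smallskip
{\it Case 2: $k=10$ and $w=1$ or $4$.} Take $p=3$. Now $u\equiv0$, $\delta\equiv-\xi$, and $A\equiv\sigma_1^2\equiv0$ or $1$. Equation (\ref{eq:R}) reduces to $\Tr(R/\xi)\equiv0\pmod3$.

We cannot have $(A,B)\equiv(1,-1)$, because the norm of $1-\xi$ is $5$, which is not a square modulo $3$. Put $\gamma=\xi-\xi^2-\xi^3+\xi^4$, so that $\gamma^2=5$ and $\gamma\xi=2+\xi+2\xi^2$. The other possibilities modulo $3$ are the following, with $R$ given up to sign.
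$$
\begin{array}{|c|cccc|}
\hline
(A,B)&\ (1,0)\ &\ (0,1)\ &\ (0,-1)\ &\ (1,1)\ \\
\hline
R&1&\xi^3&\gamma\xi^3&\gamma-\xi\\
\ \Tr(R/\xi)\ &-1&-1&-5&1\\
\hline
\end{array}
$$
None of these traces is divisible by $3$.

\smallskip
{\it Case 3: $w=\pm2$, or $k=5$ and $w=1$.} Take $p=2$. For $w=2,-2,1$ we have $u=2,0,3$. Thus $u\equiv w\pmod2$, $\delta$ is a unit, and $\sigma_1$ is $2$-integral. Square roots in $\F_{16}$ are unique, so $R\equiv A+B\xi^3\pmod2$. Squaring gives
$$
A+B\xi\equiv A^2+B^2\xi+2AB\xi^3\pmod4.
$$
It follows that $(A,B)\equiv(0,1)$ or $(1,0)\pmod4$.

Suppose that $(A,B)\equiv(0,1)$. By (\ref{eq:AB}), $\sigma_1^2\equiv\pm u\pmod4$, with the sign $+$ if $u=3$. This forces $u=0$ and $\sigma_1\equiv0\pmod2$. The left side of (\ref{eq:R}) is then congruent to $\Tr\xi^2=-1$ modulo $2$, while the right side is even.

Suppose that $(A,B)\equiv(1,0)$. Then $\sigma_1$ is a unit, and $\sigma_2$ and $\psi$ are $2$-integral. By (\ref{eq:psi}),
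$$
(\delta\psi)^2+\delta\psi\equiv\sigma_2\delta\pmod2.
$$
The left side has even trace and $\delta$ has odd trace, so $\sigma_2$ is even. Hence $\psi\equiv0$ or $1/\delta\pmod2$. We have $\Tr(1/\delta)=-\Phi_k'(u)/\Phi_k(u)\equiv u+1$, whereas $\Tr\psi\equiv w\equiv u\pmod2$. Therefore $\psi\equiv0\pmod2$. But then $\sigma_1\psi\equiv-\sigma_2\pmod4$, so $\Tr\psi\equiv0\pmod4$. This gives $4\mid w$, a contradiction.
\qed
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Families Parameterized by Conics}
\label{s:conics}

In Definition \ref{d:family} the parameters depend on only one of the two coordinates of the CM equation. If they may depend on both, we can reach embedding degree $8$ with a constant cofactor. We can also classify individual curves. The device is the one used for $\varphi(k)=2$ in \cite{mnt} and \cite{gmv}: an integer that is a bounded quotient has only a few possible values.

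Let $E$ be an ordinary curve over a prime field $\F_q$ with $4q-t^2=Dy^2$. Its Frobenius is an integer $\pi$ of $\Q(\sqrt{-D})$ with $q=\pi\bar\pi$ and $t=\pi+\bar\pi$, and its order is $N=(\pi-1)(\bar\pi-1)$. We define an integer-valued function $G$ in three cases, writing $\omega=(-1+\sqrt{-3})/2$.
$$
\begin{array}{|c|c|c|c|}
\hline
\ (k,D)\ &\pi&G(\pi)&\ e\ \\
\hline
(8,1)&a+bi&\ a^2+2ab-b^2\ &2\\
(8,2)&\ a+b\sqrt{-2}\ &4ab+2a-1&2\\
(12,3)&&\omega\pi^2+\bar\omega\bar\pi^2&1\\
\hline
\end{array}
$$

\begin{lemma}
\label{l:G}
For every integer $\pi$ of $\Q(\sqrt{-D})$ we have $\Phi_k(t-1)\equiv e\,G(\pi)G(\bar\pi)\pmod N$.
\end{lemma}

\begin{proof}
In the three cases $e\,G(\pi)G(\bar\pi)$ equals
$$
\pi^4+\bar\pi^4,\qquad 2(t-1)^2+(\pi^2-\bar\pi^2)^2,\qquad \pi^4-\pi^2\bar\pi^2+\bar\pi^4.
$$
Regard $\pi$ and $\bar\pi$ as independent variables. Each expression is a symmetric integer polynomial that agrees with $\Phi_k(\pi+\bar\pi-1)$ when $\pi=1$. The difference is therefore $(\pi-1)(\bar\pi-1)$ times a symmetric integer polynomial.
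\qed
\end{proof}

Suppose that $E$ has embedding degree $k$ with respect to a prime $r\mid N$. Then $r\equiv1\pmod k$ and $r\mid\Phi_k(t-1)$. After exchanging $\pi$ and $\bar\pi$ if necessary, we may thus assume that $r$ divides $G=G(\pi)$.

\subsection{Embedding Degree $8$}

\begin{theorem}
\label{t:eight}
Let $C$ be the conic $3x^2+8xy-5y^2+4x+4y+1=0$, and put
$$
t=4x+2,\qquad r=x^2+y^2,\qquad q=(2x+1)^2+4y^2.
$$
\begin{enumerate}
\item If $q$ and $r$ are prime at an integer point of $C$, then there is an ordinary curve over $\F_q$ with $D=1$, order $4r$, and embedding degree $8$ with respect to $r$. Every such curve over a prime field has parameters of this form.
\item Each of $q$ and $r$ generates a maximal ideal of the coordinate ring $\Q[C]$.
\item For every $M\geq1$, the conic has infinitely many integer points at which $qr$ is prime to $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
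Let $\pi=2x+1+2iy$. Then $N=4r$, and
$$
G=4(x^2+2xy-y^2)+4(x+y)+1\equiv1\pmod8.
$$
The equation of $C$ is $G=r$.

(1) At an integer point of $C$, the integer $r$ is odd, and it divides $\Phi_8(t-1)$ by Lemma \ref{l:G}. Also $q$ is odd and $t\neq0$. If $q$ and $r$ are prime, the CM method gives the required curve.

Conversely, take such a curve, with $r\mid G$. Since $4\mid N$, its Frobenius has the form above. We have $G/r\equiv1\pmod8$ and $|G-1|\leq4\sqrt2\,(r+\sqrt r)$. As $r\geq17$, this gives $-7<G/r<9$, and so $G=r$.

(2) We use the identity $2G=(1+i)\bar\pi^2+(1-i)\pi^2$. The point $(0,0)$ is not on $C$, so $y$ is invertible in $\Q[C]/(r)$ and we may identify $-x/y$ with $i$. Then $\pi=1$, and with $z=\bar\pi$ the quotient is $\Q(i)[z]/(z^2-i)$, a field.

Similarly, $(-1/2,0)$ is not on $C$, and setting $\pi=0$ identifies $\Q[C]/(q)$ with
$$
\Q(i)[z]/\bigl(2(1+i)z^2+z-1\bigr).
$$
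The discriminant $9+8i$ has norm $145$, so it is not a square in $\Q(i)$.

(3) With $X=31y+2$ and $Y=3x+4y+2$, the conic becomes $X^2-31Y^2=-27$. The point $(x,y)=(-1,0)$ has $q=r=1$, and it corresponds to $X+Y\sqrt{31}=2-\sqrt{31}$. Infinitely many powers of the norm-one unit $1520+273\sqrt{31}$ are congruent to $1$ modulo $93M$. Multiplying by these gives infinitely many integer points with $(x,y)\equiv(-1,0)\pmod M$.
\qed
\end{proof}

\begin{example}
The point $(-4,1)$ gives $q=53$, $t=-14$, and $N=4\cdot17$. The residue $53\equiv2$ has order $8$ modulo $17$.
\end{example}

\begin{remark}
Parts (2) and (3) are the counterparts of conditions (2) and (4) in Definition \ref{d:family}. They do not assert that $q$ and $r$ are prime infinitely often. The integer points grow exponentially, as they do in Freeman's family for a fixed $D$, and one should expect few prime pairs. We have not searched for curves of cryptographic size.
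\end{remark}

For the two discriminants to which the method applies, the cofactor $4$ is the least possible, apart from a single isogeny class.

\begin{proposition}
Let $E$ be an ordinary curve over a prime field, with $D=1$ or $2$ and with embedding degree $8$ with respect to a prime $r$. If $N<4r$, then $q=43$ and $N=34$.
\end{proposition}

\begin{proof}
The trace is even, so $q$ is odd and $N$ is even. Thus $N=2r$, with $r\equiv1\pmod8$. We may assume that $r\mid G$.

Let $D=1$. Then $a$ is even and $b$ is odd, so $G=(a+b)^2-2b^2\equiv-1\pmod8$. Also $|G|\leq\sqrt2\,q\leq\sqrt2\,(\sqrt{2r}+1)^2<4r$. Hence $G=-r$, which can be rewritten as
$$
3q=3(a^2+b^2)=(2b-1)(2b-2a+1).
$$
Since $q$ is prime, one of the factors on the right is $\pm1$ or $\pm3$. So $b=\pm1$ or $b=a\pm1$. Substituting gives $q\leq5$, which contradicts $r\geq17$.

Let $D=2$, and write $a=2c+1$. Then $r=2c^2+b^2$, so $b$ is odd and $c$ is even. Thus $G=8bc+4b+4c+1\equiv5\pmod8$. Also $|G|\leq2\sqrt2\,r+\sqrt{24r}+1<5r$. Hence $G=-3r$, that is,
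$$
3b^2+(8c+4)b+6c^2+4c+1=0.
$$
The discriminant in $b$ is $4(1+4c-2c^2)$, so $c=0$ or $2$. The integer solutions are $(c,b)=(0,-1)$, which gives $r=1$, and $(c,b)=(2,-3)$, which gives $q=43$ and $r=17$.
\qed
\end{proof}

\subsection{Embedding Degree $12$}

\begin{theorem}
Let $E$ be an ordinary curve over a prime field, with prime order $N$, embedding degree $12$, and $D=3$. Then either $(q,N)=(7,13)$, or the trace and order of $E$ are the values of (\ref{eq:BN}) at an integer.
\end{theorem}

\begin{proof}
We may assume that $N\mid G$. Write $\omega\bar\pi=(a+b\sqrt{-3})/2$ with $a\equiv b\pmod2$. Then $t=(3b-a)/2$, and
$$
q=\frac{a^2+3b^2}4,\qquad N=\frac{(a+1)^2+3(b-1)^2}4,\qquad G=\frac{a^2-3b^2}2.
$$
Since $N\geq13$, the prime $q$ is not $3$. So $3\nmid a$ and $G\equiv-1\pmod3$. Also $N\equiv1\pmod3$ and $|G|\leq2q\leq2(\sqrt N+1)^2<4N$. Hence $G=-N$ or $G=2N$.

The equation $G=-N$ is $(3b+3)^2-(3a+1)^2=20$. Its solutions are $(a,b)=(1,1)$ and $(1,-3)$, which give $(q,N)=(1,1)$ and $(7,13)$.

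The equation $G=2N$ is $a=-3b^2+3b-2$. Then $a$ is even, and so is $b$. Putting $b=-2x$ gives $t=6x^2+1$ and $N=(6x^2+3x+1)^2-3x^2$, which is (\ref{eq:BN}).
\qed
\end{proof}

\section{Conclusion}
\label{s:conclusion}

Sections \ref{s:method} and \ref{s:k=10} show that a quadratic CM polynomial yields a family only for $k=3$, $4$, $6$, and $10$, and that the family for $k=10$ is unique. Section \ref{s:quartic} shows that in degree $4$, square factors add only the Barreto-Naehrig family. Section \ref{s:conics} shows that $\rho=1$ can still be attained for $k=8$ if the parameters run over a conic and a cofactor of $4$ is accepted.

We have not settled all of Freeman's problem. Any further family with $\varphi(k)\geq4$ must have $\deg n\geq6$, and its CM polynomial must have a square factor, whose degree grows with $\varphi(k)$ by Corollary \ref{c:square}. Such families can be obtained trivially by substituting a polynomial for $x$ in a known one. We do not know whether there are others.

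\begin{problem}
Is every family with $\varphi(k)\geq4$ obtained from (\ref{eq:F}) or (\ref{eq:BN}) by substituting a polynomial with rational coefficients for $x$?
\end{problem}

\end{document}
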